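\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{{\rm I\hspace{-.2mm}I}}
\newcommand{\IIo}{\mathring{\II}{}}
\newcommand{\Rho}{{\rm P}}
\newcommand{\J}{{\sf J}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Wh}{\widehat W{}}
\newcommand{\nablab}{\bar\nabla}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\Pre}{{\mathscr P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Residues and the singular Yamabe problem]{A Residue Formula for the\\ Four-Manifold Singular Yamabe Willmore Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

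\begin{abstract}
We give a short proof of the theorem of Glaros, Gover, Halbasch and Waldron that the singular Yamabe obstruction of a hypersurface in a four-manifold is the gradient of a Willmore-type energy. The energy is the residue, at a double pole, of the squared trace-free Schouten tensor of the singular metric. One integration by parts then produces the obstruction. The explicit formula for the obstruction follows from a first variation.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface in a conformal manifold can be studied by making it the infinity of a metric of constant negative scalar curvature. This singular Yamabe problem goes back to Loewner and Nirenberg~\cite{LN}. Andersson, Chru\'sciel and Friedrich~\cite{ACF} found that smoothness of its solution is obstructed by a local invariant. For surfaces that invariant is the gradient of the Willmore energy, and Gover and Waldron~\cite{GW15} proposed it as the analog of the Willmore invariant in every dimension.

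For a hypersurface $\Sigma$ in a Riemannian four-manifold $(M,g)$, the problem asks for a defining function $\sigma$ such that $\sigma^{-2}g$ has scalar curvature $-12$. That scalar curvature is $-12\,S(\sigma)$, where
$$
S(\sigma):=|\nabla\sigma|^2-\tfrac12\,\sigma(\Delta+\J)\sigma\, .
$$
One can always arrange that
\begin{equation}\label{unit}
S(\sigma)=1+\sigma^4\beta
\end{equation}
with $\beta$ smooth, and the {\it obstruction density} is $\B_3:=\beta|_\Sigma$. The energy considered by Glaros, Gover, Halbasch and Waldron~\cite{GGHW} is
$$
\I_3:=\frac16\int_\Sigma dA\, L\, ,\qquad L:=\IIo^{ab}{\mathcal F}_{ab}=\tr\IIo^3-\IIo^{ab}\Wh_{ab}\, ,
$$
where $\IIo$ is the trace-free second fundamental form and ${\mathcal F}$ is the Fialkow tensor; all notation is fixed in Section~\ref{conventions}. The aim of this article is a short proof of their main result~\cite[Proposition 1.2]{GGHW}:

\begin{proposition}\label{gradient}
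For every compactly supported variation of $\Sigma$,
$$
\delta\I_3=\int_\Sigma dA\ \hat\delta s\ \B_3\, .
$$
That is, $\B_3$ is the functional gradient of $\I_3$.
\end{proposition}

From this we deduce their explicit formula~\cite[Proposition 1.1]{GGHW}:

\begin{proposition}\label{formula}
The obstruction density satisfies
\begin{equation*}
\begin{split}
6\B_3={}&{\sf L}^{ab}\big(3\IIo^2_{(ab)\circ}-\Wh_{ab}\big)-\IIo^{ab}{\rm B}_{ab}+K^2-7\,\Wh^{ab}\IIo^2_{ab}\\
&+2\,\Wh^{ab}\Wh_{ab}+\IIo^{ab}\IIo^{cd}W_{cabd}+\Wh^{abc}\Wh_{abc}\, .
\end{split}
\end{equation*}
\end{proposition}

Two routes to Proposition~\ref{gradient} are known. The first is to compute both sides and compare them. This was done with tractor calculus in~\cite{GGHW}, and with classical tensor calculus by Juhl and {\O}rsted~\cite{JO}; the computation of $\B_3$ is long in either case. The second goes through volume renormalization. Graham~\cite{Graham}, and then Gover and Waldron~\cite{GWvol}, showed in every dimension that the logarithmic coefficient in the volume of $\sigma^{-2}g$ has gradient proportional to the obstruction. One must then identify that coefficient with a multiple of $\I_3$. Here it is the residue at a fourth order pole, and its evaluation is a further calculation~\cite{GWvol,GG}.

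We use a different bulk integrand, which has only a double pole. Let $E$ be the trace-free part of $\nabla\nabla\sigma+\sigma\Rho$. The whole proof consists of the two formul\ae
\begin{equation}\label{idea}
-12\,\I_3=\Res\frac{|E|^2}{\sigma^2}\, ,\qquad
\delta\Res\frac{|E|^2}{\sigma^2}=3\Res\frac{\nabla S\,.\nabla(\delta\sigma/\sigma)}{\sigma^2}\, .
\end{equation}
The first takes one normal derivative and the second takes one integration by parts. By Equation~\eqref{unit}, the last expression has a simple pole whose coefficient is a multiple of the obstruction. There is no expansion of the metric or the volume, no logarithmic term, and no use of tractors or of the Gau\ss--Codazzi equations. Unlike the theorem of~\cite{Graham,GWvol}, the argument is specific to four dimensions.

The closest earlier work is that of Graham and Gursky~\cite[Section 2]{GG}. They deduce from the Chern--Gau\ss--Bonnet theorem that the logarithmic coefficient in the integral of our integrand is proportional to the one in the volume. Our observation is that this coefficient can be both evaluated and varied directly, so that the volume is never needed. The ingredients are familiar. Lemma~\ref{bianchi} is the contracted Bianchi identity as exploited by Obata~\cite{Obata}, and Lemma~\ref{vary} is the usual conformal variation of the squared trace-free Ricci tensor. Lemma~\ref{boundary} is in substance~\cite[Proposition 6.4]{GGHW}, and the use of delta functions of $\sigma$ comes from~\cite{GGHW,GWvol}. All of these lemmas are proved below.

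The article is organized as follows. Section~\ref{hypersurfaces} contains the local identities and Section~\ref{residues} the rules for residues. Proposition~\ref{gradient} is proved in Section~\ref{energy}, and Proposition~\ref{formula} in Section~\ref{obstruction}.

\subsection{Geometry conventions}\label{conventions}

Our signs agree with those of~\cite{GGHW}. Thus $[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$, $\Delta=\nabla^a\nabla_a$, and
$$
R_{abcd}=W_{abcd}+g_{ac}\Rho_{bd}-g_{ad}\Rho_{bc}-g_{bc}\Rho_{ad}+g_{bd}\Rho_{ac}\, .
$$
With $\J:=\Rho^a_a$ we have $\Ric=2\Rho+\J g$, and the Bianchi identities give
$$
\nabla^a\Rho_{ab}=\nabla_b\J\, ,\qquad C_{abc}:=\nabla_a\Rho_{bc}-\nabla_b\Rho_{ac}=\nabla^dW_{abdc}\, .
$$
A dot between vectors denotes their inner product, and $(ab)\circ$ denotes the symmetric trace-free part.

The hypersurface $\Sigma$ is the zero locus of a {\it defining function} $s$, meaning that $\nabla s\neq0$ along $\Sigma$. (If $\Sigma$ is a boundary, extend $(M,g)$ smoothly across it.) All defining functions for $\Sigma$ are taken to be positive multiples of $s$ near $\Sigma$. Put $\hat n:=\nabla s/|\nabla s|$. Bars mark intrinsic quantities and $\top$ marks tangential projection. Along $\Sigma$ we set
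$$
\II_{ab}:=\nabla_a^\top\hat n_b=\IIo_{ab}+H\bar g_{ab}\, ,\qquad H:=\tfrac13\tr\II\, ,\qquad K:=\tr\IIo^2\, ,
$$
$$
\Wh_{ab}:=\hat n^cW_{cabd}\,\hat n^d\, ,\qquad \Wh_{abc}:=(\hat n^dW_{dabc})^\top\, ,\qquad {\mathcal F}_{ab}:=\IIo^2_{ab}-\tfrac14K\bar g_{ab}-\Wh_{ab}\, .
$$
Both tensors $\Wh$ are tangential and trace-free, and
\begin{equation}\label{Rnn}
(\hat n^cR_{cabd}\,\hat n^d)^\top=\Wh_{ab}-\Rho^\top_{ab}-\Rho(\hat n,\hat n)\,\bar g_{ab}\, .
\end{equation}
The operator and the hypersurface Bach tensor in Proposition~\ref{formula} are
$$
{\sf L}^{ab}:=\nablab^a\nablab^b+\bar\Rho^{ab}\, ,\qquad
{\rm B}_{ab}:=(\hat n^cC_{c(ab)})^\top+H\Wh_{ab}-\nablab^c\Wh_{(ab)c}\, .
$$

A {\it variation} is a smooth family of defining functions $s_t$, with $s_0=s$ and zero loci $\Sigma_t$, that is independent of $t$ outside a compact set $Q$. We write $\delta$ for $\partial_t|_{t=0}$ and $\hat\delta s:=(\delta s/|\nabla s|)|_\Sigma$, so that $\Sigma_t$ has initial normal velocity $-\hat\delta s\,\hat n$. If $\Sigma$ is not compact, $\delta\I_3$ is defined by inserting in the integral a fixed compactly supported function $\chi$ equal to $1$ near $Q$.

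\section{Hypersurfaces and the singular Yamabe problem}\label{hypersurfaces}

\subsection{The obstruction density}\label{existence}

We first recall from~\cite{ACF,GW15} why $\B_3$ is well defined. Suppose that $\sigma$ is a defining function with $|\nabla\sigma|=1$ along $\Sigma$, that $a$ is smooth, and that $k\geq1$. Keeping the leading terms of $|\nabla\sigma|^2$ and $\sigma\Delta\sigma$ gives
\begin{equation}\label{step}
S(\sigma+a\sigma^{k+1})=S(\sigma)+\tfrac12(k+1)(4-k)\,a\sigma^k+O(\sigma^{k+1})\, .
\end{equation}
So if we start from $\sigma=s/|\nabla s|$ and make the replacements
\begin{equation}\label{recursion}
\sigma\longmapsto\sigma\Big(1-\frac{2\,(S(\sigma)-1)}{(k+1)(4-k)}\Big)\, ,\qquad k=1,2,3\, ,
\end{equation}
we obtain a solution of~\eqref{unit} near $\Sigma$. The cases $k=1,2,3$ of~\eqref{step} show that any two solutions differ by $O(\sigma^5)$, and the case $k=4$ shows that they have the same $\beta|_\Sigma$. All we shall use about~\eqref{recursion} is that it expresses $\sigma$ locally and smoothly in terms of $s$.

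\subsection{The trace-free Schouten tensor}

For any smooth function $\sigma$ put
$$
n_a:=\nabla_a\sigma\, ,\qquad\rho:=-\tfrac14(\Delta+\J)\sigma\, ,\qquad E_{ab}:=\nabla_an_b+\sigma\Rho_{ab}+\rho g_{ab}\, .
$$
Then $S=|n|^2+2\rho\sigma$, while $E$ is symmetric, trace-free and linear in $\sigma$. Where $\sigma\neq0$, the tensor $E/\sigma$ is the trace-free Schouten tensor of $\sigma^{-2}g$. This motivates what follows, but every computation is made in the metric $g$.

\begin{lemma}\label{bianchi}
For any $\sigma$, we have $\ \nabla_bS=2E_{ab}n^a-\frac23\,\sigma\nabla^aE_{ab}$.
\end{lemma}

\begin{proof}
Let $\omega_b:=\nabla_b\rho-\Rho_{ab}n^a$. Differentiating $S=|n|^2+2\rho\sigma$ gives $\frac12\nabla_bS=E_{ab}n^a+\sigma\omega_b$. Since $\Delta n_b=\nabla_b\Delta\sigma+2\Rho_{ab}n^a+\J n_b$, we also have
$$
\nabla^aE_{ab}=\nabla_b(\Delta\sigma+\J\sigma)+3\Rho_{ab}n^a+\nabla_b\rho=-3\omega_b\, .
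$$
Now eliminate $\omega$.
\end{proof}

\begin{lemma}\label{vary}
Let $\sigma$ depend smoothly on $t$. Where $\sigma\ne0$, put $\phi:=\delta\sigma/\sigma$. Then
$$
\delta\big(\sigma^{-2}|E|^2\big)=\nabla_a\big(2\sigma^{-1}E^{ab}\nabla_b\phi\big)+3\sigma^{-2}\,\nabla S\,.\nabla\phi\, .
$$
\end{lemma}

\begin{proof}
By linearity, $\delta E$ is the tensor $E$ of the function $\phi\sigma$. Thus
$$
\delta E_{ab}=\phi E_{ab}+2n_{(a}\nabla_{b)\circ}\phi+\sigma\nabla_{(a}\nabla_{b)\circ}\phi\, .
$$
The first term cancels against the variation of $\sigma^{-2}$, leaving
\begin{equation*}
\begin{split}
\delta\big(\sigma^{-2}|E|^2\big)&=4\sigma^{-2}E^{ab}n_a\nabla_b\phi+2\sigma^{-1}E^{ab}\nabla_a\nabla_b\phi\\
&=\nabla_a\big(2\sigma^{-1}E^{ab}\nabla_b\phi\big)+\sigma^{-2}\big(6E^{ab}n_a-2\sigma\nabla_aE^{ab}\big)\nabla_b\phi\, .
\end{split}
\end{equation*}
By Lemma~\ref{bianchi}, the last bracket is $3\nabla^bS$.
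\end{proof}

The energy density appears as a first derivative of $|E|^2$.

\begin{lemma}\label{boundary}
Let $\sigma$ be a defining function with $S=1+O(\sigma^2)$, and put $Y^a:=|E|^2n^a/|n|^2$. Then $\nabla_aY^a=-2L$ along $\Sigma$.
\end{lemma}

\begin{proof}
Along $\Sigma$ we have $n=\hat n$, and Lemma~\ref{bianchi} gives $E_{ab}n^a=0$. So $E$ equals its tangential part $\II+\rho\bar g$. Because $E$ is trace-free, along $\Sigma$
$$
E_{ab}=\IIo_{ab}\, ,\qquad\rho=-H\, ,\qquad\nabla_an_b=\IIo_{ab}+Hg_{ab}\, .
$$
In particular $\nabla_a(n^a/|n|^2)=4H-2H=2H$ there.

Next, commuting derivatives gives, along $\Sigma$,
$$
\nabla_nE_{ab}=\tfrac12\nabla_a\nabla_b|n|^2-(\nabla_an^c)\nabla_cn_b+\big(n^cR_{cabd}n^d+\Rho_{ab}\big)+g_{ab}\nabla_n\rho\, .
$$
We contract each of the four terms with $\IIo^{ab}$. Since $|n|^2=1-2\rho\sigma+O(\sigma^2)$, the first has the same tangential part as $-\rho\nabla_an_b$, and so contributes $HK$. The second contributes $-\tr\IIo^3-2HK$. The third contributes $\IIo^{ab}\Wh_{ab}$ by~\eqref{Rnn}, and the last contributes nothing. Hence $\IIo^{ab}\nabla_nE_{ab}=-L-HK$, and
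$$
\nabla_aY^a=2\,\IIo^{ab}\nabla_nE_{ab}+2HK=-2L\, .\qedhere
$$
\end{proof}

\section{Defining function residue calculus}\label{residues}

Let $\dirac$ be the Dirac distribution on ${\mathbb R}$, and put $\dirac_k:=\frac{(-1)^{k-1}}{(k-1)!}\dirac^{(k-1)}$ for $k\geq1$. These distributions obey the same rules as the powers $x^{-k}$:
\begin{equation}\label{rules}
x\,\dirac_{k+1}=\dirac_k\, ,\qquad\dirac_k'=-k\,\dirac_{k+1}\, .
\end{equation}
Distributions may be composed with a defining function $\sigma$, and the chain rule holds for such compositions~\cite[Section 6.1]{Hormander}. For $f$ smooth near $\Sigma$, we define
$$
\Res\big(\sigma^{-k}f\big):=\int_MdV\,f\,\dirac_k(\sigma)\, .
$$
Concretely, this is the coefficient of $x^{k-1}$ in the Taylor series of the function $x\mapsto\int_{\{\sigma=x\}}dA\,f/|\nabla\sigma|$. By the first rule in~\eqref{rules}, it depends only on the quotient $\sigma^{-k}f$ and not on the choice of $k$. Here and in the next lemma, either $\Sigma$ is compact or all numerators are supported in a fixed compact set.

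\begin{lemma}\label{res}
Let the function $f$ and the vector field $X$ be smooth near $\Sigma$.
\begin{enumerate}
\item[(i)] $\Res(\sigma^{-1}f)=\int_\Sigma dA\,f/|\nabla\sigma|$. In particular $\Res f=0$.
\item[(ii)] $\Res\nabla_a(\sigma^{-k}X^a)=0$.
\item[(iii)] If $f$ and $\sigma$, and with it $\Sigma$, depend smoothly on $t$, then $\delta\Res(\sigma^{-k}f)=\Res\delta(\sigma^{-k}f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the case $k=1$ of the definition. If $\partial$ is a coordinate derivative or $\partial_t$, the second rule in~\eqref{rules} gives
$$
\partial\big(f\dirac_k(\sigma)\big)=(\partial f)\,\dirac_k(\sigma)-kf(\partial\sigma)\,\dirac_{k+1}(\sigma)\, .
$$
Thus the substitution $\sigma^{-k}\mapsto\dirac_k(\sigma)$ commutes with $\partial$. Part (ii) follows because the divergence of the compactly supported distribution $X^a\dirac_k(\sigma)$ integrates to zero. Part (iii) follows by differentiating under the integral. This is permitted because $\dirac_k(\sigma)$ depends smoothly on $t$, as one sees by using $\sigma$ as a local coordinate.
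\end{proof}

\begin{remark}
We shall not need the general variational formula~\cite[Theorem 3.11]{GGHW}, but it also follows quickly. Let $\Pre$ be a preinvariant, so a local expression in $s$ and $g$ whose restriction to $\Sigma$ is unchanged when $s$ is multiplied by a positive function. Then $\delta\Pre|_\Sigma$ is a linear differential expression in $u:=\delta s$. It vanishes when $u=sU$, since then $s+tu=(1+tU)s$. Hence $\delta\Pre|_\Sigma=D\,\hat\delta s$ for a differential operator $D$ on $\Sigma$, and the functional derivative $\delta\Pre/\delta s$ exists and equals $D^*1$. Applying Lemma~\ref{res} to the identity
$$
\delta\big(s^{-1}|\nabla s|\Pre\big)=\nabla_a\big(s^{-1}u\,\hat n^a\Pre\big)+s^{-1}\big(|\nabla s|\,\delta\Pre-u\nabla_a(\hat n^a\Pre)\big)
$$
gives that formula:
$$
\delta\int_\Sigma dA\,\Pre=\int_\Sigma dA\ \hat\delta s\,\Big(\frac{\delta\Pre}{\delta s}-(\nabla_{\hat n}+\nabla.\hat n)\Pre\Big)\, .
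$$
\end{remark}

\section{The gradient of the four-manifold energy}\label{energy}

\begin{proof}[Proof of Proposition~\ref{gradient}]
Apply the recursion~\eqref{recursion} to $s_t$. This gives a smooth family of defining functions $\sigma=\sigma_t$ for $\Sigma_t$, each satisfying~\eqref{unit}, which is independent of $t$ outside $Q$. Since $\sigma_t$ is a smooth multiple of $s_t$ and $|\nabla\sigma|=1$ along $\Sigma$, we have $\delta\sigma|_\Sigma=\hat\delta s$.

Suppose first that $\Sigma$ is compact. The field $Y$ of Lemma~\ref{boundary} obeys $n_aY^a=|E|^2$, so
\begin{equation}\label{reduce}
\sigma^{-1}\nabla_aY^a=\sigma^{-2}|E|^2+\nabla_a(\sigma^{-1}Y^a)\, .
\end{equation}
Take residues. Lemma~\ref{boundary} and parts (i) and (ii) of Lemma~\ref{res} give, for each $t$,
$$
-12\,\I_3=\Res\big(\sigma^{-2}|E|^2\big)\, .
$$
Now differentiate in $t$. Lemma~\ref{vary} and parts (ii) and (iii) of Lemma~\ref{res} give
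\begin{equation}\label{key}
-12\,\delta\I_3=3\Res\big(\sigma^{-2}\,\nabla S\,.\nabla\phi\big)\, ,\qquad\phi=\delta\sigma/\sigma\, .
\end{equation}
These are the two formul\ae\ in~\eqref{idea}.

If $\Sigma$ is not compact, the truncated energy satisfies $-12\,\I_3=\Res(\chi\sigma^{-1}\nabla_aY^a)$, and we differentiate~\eqref{reduce} in $t$ before taking residues. Every term is then supported in $Q$, where $\chi=1$, so~\eqref{key} holds in this case too.

Finally, by~\eqref{unit} and the definition of $\phi$,
$$
\nabla S=4\sigma^3\beta\,n+O(\sigma^4)\, ,\qquad\sigma^2\nabla\phi=-\delta\sigma\,n+O(\sigma)\, .
$$
Hence $\sigma^{-2}\,\nabla S\,.\nabla\phi$ differs from $-4\sigma^{-1}\beta\,\delta\sigma$ by a smooth function. By Lemma~\ref{res}(i), the right hand side of~\eqref{key} is $-12\int_\Sigma dA\,\hat\delta s\,\B_3$.
\end{proof}

\section{The four-manifold obstruction density}\label{obstruction}

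To find $\B_3$ it is now enough to vary $\I_3$ directly. This is the computation of~\cite[Section 4]{GGHW} and of the last section of~\cite{JO}, which we carry out in a moving frame. The separate and much longer computation of the obstruction in those works is no longer required.

\begin{proof}[Proof of Proposition~\ref{formula}]
Move $\Sigma$ with normal velocity $f\hat n$, where $f=-\hat\delta s$ is an arbitrary compactly supported function, and put $f_i:=\nablab_if$. The normal $e_0:=\hat n$ obeys $\nabla_te_0=-f_ie_i$, so we may carry along an orthonormal tangent frame $e_1,e_2,e_3$ with $\nabla_te_i=f_ie_0$. A dot over a symbol denotes the $t$-derivative of its components in this frame. The standard evolution equations~\cite[Section 3]{HP} say that $dA$ varies by $3Hf\,dA$ and that
$$
\dot\II_{ij}=-\nablab_i\nablab_jf-f\big(\II^2_{ij}-R_{0ij0}\big)\, .
$$
Differentiating $\Wh_{ij}=W(e_0,e_i,e_j,e_0)$ gives
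$$
\dot{\Wh}_{ij}=f\,\nabla_0W_{0ij0}-2f_k\Wh_{(ij)k}\, .
$$
Modulo multiples of $\bar g$, the contracted Gau\ss\ equation reads $\Rho^\top\equiv\bar\Rho+\IIo^2-\Wh-H\IIo$. With~\eqref{Rnn} this gives
$$
\dot\II_{ij}\equiv-{\sf L}_{ij}f-f\big(2\IIo^2-2\Wh+H\IIo\big)_{ij}\, .
$$
Put $T_{ij}:=3\IIo^2_{(ij)\circ}-\Wh_{ij}$. This tensor is trace-free, and $\dot L=T^{ij}\dot\II_{ij}-\IIo^{ij}\dot{\Wh}_{ij}$. Proposition~\ref{gradient} says that $6\int_\Sigma dA\,f\B_3=-\int_\Sigma dA\,(\dot L+3HfL)$. Integrating by parts, we obtain
\begin{equation}\label{raw}
\begin{split}
6\B_3={}&{\sf L}^{ij}T_{ij}+\Big[T^{ij}\big(2\IIo^2-2\Wh+H\IIo\big)_{ij}-3HL\Big]\\
&+2\nablab^k\big(\IIo^{ij}\Wh_{ijk}\big)+\IIo^{ij}\nabla_0W_{0ij0}\, .
\end{split}
\end{equation}
It remains to rewrite the last three terms.

A trace-free $3\times3$ matrix obeys $\tr\IIo^4=\frac12K^2$, so the square bracket equals
\begin{equation}\label{one}
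K^2-8\,\Wh^{ij}\IIo^2_{ij}+2\,\Wh^{ij}\Wh_{ij}+2H\,\IIo^{ij}\Wh_{ij}\, .
\end{equation}
The tensor $\Wh_{ijk}$ is trace-free and skew in $j,k$. The Codazzi equation $\nablab_k\II_{ij}-\nablab_j\II_{ik}=R_{0ijk}$ therefore gives
\begin{equation}\label{two}
2\nablab^k\big(\IIo^{ij}\Wh_{ijk}\big)=2\,\IIo^{ij}\nablab^k\Wh_{ijk}+\Wh^{ijk}\Wh_{ijk}\, .
\end{equation}
Lastly, we have $C_{0ij}=-\nabla_0W_{0ij0}-\nabla_kW_{0ijk}$. Differentiating $W(e_0,e_i,e_j,e_k)$ along $e_k$ and summing over $k$ gives
$$
\nablab^k\Wh_{ijk}=\nabla_kW_{0ijk}+\II^{kl}W_{lijk}+\Wh_{ik}\II^k_j-3H\Wh_{ij}\, .
$$
Because $W_{kijk}=-\Wh_{ij}$, we may replace $\II$ by $\IIo$ in this equation. Hence
\begin{equation}\label{three}
\begin{split}
\IIo^{ij}\nabla_0W_{0ij0}={}&-\IIo^{ij}\big(C_{0ij}+\nablab^k\Wh_{ijk}+3H\Wh_{ij}\big)\\
&+\IIo^{ij}\IIo^{kl}W_{kijl}+\Wh^{ij}\IIo^2_{ij}\, .
\end{split}
\end{equation}
Substitute~\eqref{one}, \eqref{two} and~\eqref{three} into~\eqref{raw}. The terms containing $C$, $H$ or $\nablab^k\Wh_{ijk}$ add up to $-\IIo^{ij}{\rm B}_{ij}$, and the others are as stated.
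\end{proof}

\subsection{An example}

The sign and normalization can be checked on the cylinders $\{|y|=r\}$ in the product of the plane ${\mathbb R}^2\ni y$ with a flat two-torus. For the outward normal, $\IIo$ has eigenvalues $\frac1{3r}(2,-1,-1)$. So $\I_3=c/(27r^2)$, where $c$ is the volume of the cylinder $r=1$. Increasing $r$ at unit speed corresponds to $\hat\delta s=-1$, and Proposition~\ref{gradient} gives $\B_3=\frac2{27}$ at $r=1$. Proposition~\ref{formula} gives $\frac16K^2=\frac2{27}$ as well. Directly, with $x=|y|-1$,
$$
S\big(x+\tfrac16x^2-\tfrac19x^3+\tfrac{11}{108}x^4\big)=1+\tfrac2{27}x^4+O(x^5)\, .
$$

\end{document}
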